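\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\title{Equilibrium Outcomes of Repeated Communication\\ with Private Lying Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent A patient sender who privately knows his cost of lying advises a sequence of myopic receivers. I show that the set of equilibrium outcomes converges to a polytope, which is given by explicit linear inequalities and depends on the prior over costs only through its support. The result allows any finite set of costs. It also allows any finite number of states and actions, provided that the receiver's default action is the sender's worst and that honesty is best for a sender whose cost is known. In the binary game of Pei (2020), I obtain closed forms for every type's highest and lowest equilibrium payoffs, with or without ethical types. These correct the main formula of that paper: when no type is ethical, every type other than the highest-cost one can earn strictly more than the bound stated there.

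\section{Introduction}\label{sec1}
An expert who can commit to a disclosure policy often wants to lie with a probability strictly between zero and one (Kamenica and Gentzkow 2011). Repetition alone is a poor substitute for this commitment. An expert who randomizes must be willing to tell the truth, so he gains nothing from his lies (Fudenberg, Kreps and Maskin 1990). Pei (2020) discovered that this argument fails when the expert privately knows his cost of lying, since a type who lies cheaply can hide behind a type who does not.

Pei studies a game with two states and two actions. His main theorem gives a formula for each type's highest equilibrium payoff when every type is \textit{non-ethical}, meaning that a successful lie is worth more than it costs. When some types are ethical, he asks whether the commitment payoff is attainable. This leaves open what the sender can earn when it is not, which other outcomes can arise, and what happens in larger games.

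Theorem \ref{T1} characterizes \textit{all} limit equilibrium outcomes, for arbitrary costs, in a class of finite games that contains Pei's. An outcome is a discounted distribution of states, messages and actions, so the theorem also determines the possible lying frequencies and receivers' payoffs. The characterization says that each type's outcome can be delivered along a deterministic path with three properties. The receivers best reply. The payoff still owed to each type is never negative. And at every point, \textit{some} type is owed no more than the payoff from honest communication.

Theorem \ref{T2} solves these inequalities in the binary game. Let $p<1/2$ be the probability of the high state, and let $c^-$ be the largest non-ethical cost. The highest payoff of a non-ethical type $c_j$ is
\[
p+\phi\, p(1-c_j)+(1-\phi)(c^--c_j)\min\Big\{\frac{p}{c^-},\frac{1}{1+c^-}\Big\},
\]
where $\phi\in[0,1]$ is an explicit function of the smallest and largest ethical costs, and is zero if there are none. For $\phi=0$ and $c_j<c^-$, this \textit{exceeds} the upper bound in Theorem 1 of Pei (2020). The reason is that players can exchange the meanings of the two messages. Doing so raises the frequency of lies without changing the receiver's information, which makes it a cheap way to deter imitation by high-cost types.

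The equilibria are built without tracking beliefs. I first fix the sender's behavior as the receivers see it: messages are drawn independently, using the target policies. I then allocate the possible sequences of draws among the types. Typical sequences go to the type for whom the outcome is intended. Atypical ones end the random play early and go to a type whose claim can be settled without further randomization. A linear equation makes this allocation agree with the prior.

\paragraph{Related Literature:} The closest paper is Pei (2020). Its published version, Pei (2023), gives conditions for attaining the commitment payoff.\footnote{All numbered statements that I cite, and the correction, refer to the preprint arXiv:2006.08069. I have not compared them with the full text of the published version.} Pei (2021) characterizes highest payoffs in trust games with private costs. I take two ideas from these papers: the highest-cost type in the support of the posterior cannot beat his complete-information payoff, and the entropy bound of Gossner (2011) restricts each type's occupation measure. The lower bound in Theorem \ref{T2} is the outside option that Pei (2020) computes for ethical types. The stopping-time inequalities that complete the characterization, and the construction showing that they suffice, are the new ingredients.

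Best and Quigley (2017) study repeated persuasion without persistent types. Mathevet, Pearce and Stacchetti (2022) and Luo and Wolitzky (2024) use commitment types. Hart (1985), Shalev (1994), Cripps and Thomas (2003) and P\k{e}ski (2014) study repeated games with incomplete information between long-lived players.

My construction uses statistical reviews, as in Radner (1985). It is related to the quotas of Jackson and Sonnenschein (2007), Renault, Solan and Vieille (2013) and Jain (2026). Here the sender must be exactly indifferent among the sequences he uses, and each myopic receiver must best reply exactly. I deliver exact continuation values by deterministic sequences, following Fudenberg and Maskin (1991).

\section{Model}\label{sec2}
The sets of states $\Omega$, messages $M$ and actions $A$ are finite, with $|M|\ge2$. In each period $t=0,1,\dots$, a state $\omega_t$ is drawn independently from a full-support distribution $\mu$. The sender sees $\omega_t$ and sends $m_t$. A new receiver sees $m_t$ and the history $h^t=(\omega_s,m_s,a_s)_{s<t}$, takes action $a_t$, and obtains $u_R(\omega_t,a_t)$. There is no public randomization. The sender maximizes the expectation of
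\[
\sum_{t\ge0}(1-\delta)\delta^t\big\{g(\omega_t,a_t)-c\,d(\omega_t,m_t)\big\},
\]
where $g$ and $d$ take values in $[0,1]$. In each state exactly one message, the \textit{honest} one, has $d(\omega,m)=0$. The cost $c$ is the sender's type. It is drawn once, independently of the states, from a full-support prior $\pi$ on $\mathcal C=\{c_1,\dots,c_n\}$, where $c_1>\dots>c_n\ge0$. Only the sender observes it.

In a \textit{Bayesian Nash equilibrium} (BNE), each type's strategy is optimal and the receivers best reply at all information sets that have positive probability. A \textit{sequential equilibrium} requires optimality at every information set, under beliefs that are pointwise limits of the Bayesian beliefs of completely mixed profiles converging pointwise to the equilibrium.

\paragraph{Outcomes:} A stage-game pair consists of $\alpha:\Omega\to\Delta(M)$ and $\beta:M\to\Delta(A)$. It is \textit{admissible} if $\beta$ is a best reply to $\alpha$. Let $\gamma(\alpha,\beta)\in\Delta(\Omega\times M\times A)$ be the distribution it induces. Define
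\[
F\equiv\operatorname{co}\{\gamma(\alpha,\beta):(\alpha,\beta)\text{ is admissible}\},\qquad F_+\equiv\{s\gamma:s\ge0,\ \gamma\in F\}.
\]
A mixed best reply is a mixture of pure ones, and each pure $\beta$ is a best reply to a polytope of $\alpha$'s. Hence $F$ is a polytope, and its vertices come from admissible pairs with pure $\beta$.

For a measure $Y$ on $\Omega\times M\times A$, let $|Y|$ be its mass, and let $q(Y)$ and $\ell(Y)$ be the integrals of $g$ and $d$. Put
\[
x(Y)\equiv(q(Y),\ell(Y)),\qquad u_i(Y)\equiv q(Y)-c_i\ell(Y),\qquad u\equiv(u_1,\dots,u_n).
\]
I also apply $u_i$ directly to points $(q,\ell)\in\mathbb R^2$. The \textit{outcome} of a strategy profile is $(\gamma^1,\dots,\gamma^n)$, where
\[
\gamma^j\equiv\E_j\Big[\sum_{t\ge0}(1-\delta)\delta^t\,\mathbf 1_{(\omega_t,m_t,a_t)}\Big].
\]
Here $\E_j$ conditions on type $c_j$, and $\mathbf 1_{(\omega,m,a)}$ is a point mass. Type $c_j$'s payoff is $u_j(\gamma^j)$.

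Fix a pure best reply to honest reporting, and let $v^H$ be the sender's payoff under this pair. I maintain two assumptions on the stage game.

\begin{Assumption}\label{A1}
Some action $a^0$ that is optimal for the receiver under $\mu$ has $g(\cdot,a^0)=0$. Moreover, $v^H>0$.
\end{Assumption}
\begin{Assumption}\label{A2}
For every admissible $(\alpha,\beta)$,
\[
\sum_{\omega}\mu(\omega)\min_{m\in\operatorname{supp}\alpha(\omega)}\sum_a\beta(a|m)g(\omega,a)\le v^H .
\]
\end{Assumption}
Assumption \ref{A1} says that an uninformed receiver takes the sender's worst action. Assumption \ref{A2} says that honesty attains the complete-information payoff bound of Fudenberg, Kreps and Maskin (1990). Neither restricts $\mathcal C$ or $\pi$.

\paragraph{Remark:} Suppose that $a^0$ is uniquely optimal whenever some bad state $\omega^0$ has posterior probability at least $\mu(\omega^0)$, and that honesty gets the sender his favorite action in every other state. Then Assumption \ref{A2} holds, because some message sent in $\omega^0$ must induce such a posterior. An example is a seller who earns the same commission on several products, when most likely none of them suits the buyer.

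Another example is the \textit{binary game} of Pei (2020). There $\Omega=M=\{h,l\}$, $A=\{H,L\}$, $\mu(h)=p\in(0,1/2)$, $g=\mathbf 1\{a=H\}$ and $d=\mathbf 1\{m\ne\omega\}$. The receiver gets $0$ from $L$. From $H$ she gets $1$ in state $h$ and $-1$ in state $l$. In this game $a^0=L$ and $v^H=p$.

\section{Results}\label{sec3}
\subsection{Equilibrium Outcomes}
\begin{Definition}
A profile of distributions $(\gamma^1,\dots,\gamma^n)$, with payoffs $v_i\equiv u_i(\gamma^i)$, is \emph{sustainable} if for every $j$ there are measures $Y_0=0,\ Y_1,\dots,Y_j=\gamma^j$ such that
\begin{align}
&Y_r-Y_{r-1}\in F_+ &&\text{for }1\le r\le j,\label{BR}\\
&u_i(Y_r)\le v_i &&\text{for }1\le i\le n\text{ and }0\le r\le j,\label{IC}\\
&v_i\le u_i(Y_r)+(1-|Y_r|)v^H &&\text{for }1\le i\le j\text{ and }r\in\{i-1,i\}.\label{CV}
\end{align}
\end{Definition}
Let $\Gamma$ be the set of sustainable profiles. The constraints are jointly linear in the $\gamma$'s and the $Y$'s, and all variables are bounded. So $\Gamma$ is a polytope. It does not depend on $\pi$.

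\begin{Theorem}\label{T1}
For every $\varepsilon>0$, the following hold for all $\delta$ sufficiently close to $1$.
\begin{enumerate}
\item The outcome of every BNE is within $\varepsilon$ of $\Gamma$.
\item Every element of $\Gamma$ is within $\varepsilon$ of the outcome of a sequential equilibrium.
\end{enumerate}
\end{Theorem}
The proof is in Section \ref{sec4}. To read the constraints, think of $Y_r$ as the part of type $c_j$'s play that occurs while the receivers still consider some cost of at least $c_r$ possible. Constraint (\ref{BR}) comes from the receivers' incentives. Constraint (\ref{IC}) says that no type gains by imitating $c_j$ for a while and then taking a payoff of zero. Constraint (\ref{CV}) says that throughout the $i$th piece, honest communication from then on would give type $c_i$ at least what he is owed.

I call $u_j(\gamma^j)$, for a profile in $\Gamma$, a \textit{limit payoff} of type $c_j$.

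\begin{Corollary}\label{C1}
A pooling profile $(\gamma,\dots,\gamma)$ is sustainable if and only if $\gamma\in F$ and $0\le u_1(\gamma)\le v^H$. If some maximizer of $u_j$ on $F$ gives type $c_1$ at least $v^H$, then type $c_j$'s highest limit payoff is
\begin{equation}\label{LP}
\max\{u_j(\gamma):\gamma\in F,\ u_1(\gamma)\le v^H\}.
\end{equation}
\end{Corollary}
\begin{proof}
Every sustainable profile has $\gamma^j\in F$, $u_1(\gamma^j)\le v_1$ and $0\le v_1\le v^H$. This gives necessity in the first claim and the upper bound in the second. For sufficiency, take $Y_r=\gamma$ for all $r\ge1$, and note that $u_i(\gamma)\ge u_1(\gamma)\ge0$. Finally, move a solution of (\ref{LP}) toward the given maximizer until $u_1=v^H$. This does not lower $u_j$, and pooling on the resulting point is sustainable.
\end{proof}

\subsection{Highest and Lowest Equilibrium Payoffs}
Consider the binary game, and call a type \textit{ethical} if his cost is at least $1$. When they exist, let $c^-$ be the largest non-ethical cost and $c^+$ the smallest ethical cost. Set
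\begin{equation}\label{const}
\lambda\equiv\min\Big\{\frac p{c^-},\frac1{1+c^-}\Big\},\qquad
\phi\equiv\min\Big\{1,\frac{c^++1}{(c_1+1)(c^+-1)}\Big\}.
\end{equation}
A fraction with denominator zero is read as $+\infty$, and $\phi\equiv0$ if no type is ethical.

\begin{Theorem}\label{T2}
In the binary game, for every finite $\mathcal C\subset[0,\infty)$, the set of limit payoffs of type $c_j$ is $[\underline v_j,\overline v_j]$, where
\[
\underline v_j=\frac{p(c_1-c_j)}{1+c_1},\qquad
\overline v_j=\begin{cases}p&\text{if }c_j\ge1,\\ p+\phi\,p(1-c_j)+(1-\phi)\lambda(c^--c_j)&\text{if }c_j<1.\end{cases}
\]
A single sustainable profile gives all non-ethical types their highest payoffs.
\end{Theorem}
The proof is in Section \ref{sec5}. In the optimal profile, the non-ethical types use the Bayesian persuasion policy for a discounted fraction $\phi$ of the time, with cover from type $c^+$. The outside option of type $c^+$ limits this fraction. Type $c^-$ provides cover afterwards.

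When no type is ethical, the theorem gives $\overline v_j=p+\lambda(c_1-c_j)$. Theorem 1 of Pei (2020) has the same form, with the coefficient $p/(2p+c_1(1-2p))$ in place of $\lambda$. That coefficient is strictly smaller than $\lambda$, because for $c_1<1$ and $p<1/2$ its denominator exceeds both $c_1$ and $p(1+c_1)$. So the upper bound stated there fails for every $j\ge2$.

The discrepancy comes from Pei's Lemma 4.1. His static program is (\ref{LP}), and Corollary \ref{C1} confirms that it is the right one. His solution of it leaves out the receiver's rule of playing $H$ after $l$ and $L$ after $h$. For example, let $p=1/4$ and $\mathcal C=\{1/2,0\}$. The persuasion policy has $(q,\ell)=(1/2,1/4)$. The same policy with the messages exchanged has $(q,\ell)=(1/2,3/4)$. Their average gives type $c_1$ exactly $p$, so pooling on it is sustainable. It gives type $c_2$ his full commitment payoff $1/2$, whereas the stated bound is $5/12$.

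\begin{Corollary}\label{C2}
The commitment payoff $p(2-c_j)$ of a non-ethical type is a limit payoff if and only if either (i) an ethical type exists and $c_1(c^+-1)\le2$, or (ii) $c_j=0$ and $c^-\ge p/(1-p)$.
\end{Corollary}
\begin{proof}
Condition (i) is equivalent to $\phi=1$. Also,
\begin{equation}\label{Gbound}
\lambda(c^--c_j)\le p(1-c_j).
\end{equation}
Indeed, the left side is zero if $c^-=0$, and is at most $p(1-c_j/c^-)$ otherwise. Equality holds exactly when $c_j=0<c^-$ and $\lambda=p/c^-$, which is (ii). The claim now follows from Theorem \ref{T2}.
\end{proof}
Condition (i) is the one in Corollary 2 of Pei (2020). Case (ii) is an exception to that result.

\section{Proof of Theorem 1}\label{sec4}
Sections \ref{sub41} and \ref{sub42} prove the first statement, and Section \ref{sub43} turns to the second.

\subsection{Necessity of Constraints (\ref{BR}) and (\ref{IC})}\label{sub41}
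Fix a BNE with sender strategies $\sigma_i$ and payoffs $v_i$. For an on-path history $h$, let $S(h)\subset\mathcal C$ be the support of the posterior. Let $\alpha_h$ be the posterior average of the types' stage-game strategies, and let $\beta_h$ be the receiver's strategy. The pair $(\alpha_h,\beta_h)$ is admissible.

Fix $j$. Under type $c_j$'s strategy, $\bar c_t\equiv\max S(h^t)$ is nonincreasing and at least $c_j$. Let $\tau_0\equiv0$, and for $1\le r\le j$ let $\tau_r\equiv\inf\{t:\bar c_t<c_r\}$, so that $\tau_j=\infty$. Define
\begin{equation}\label{Ydef}
Y_r\equiv\E_j\Big[\sum_{t<\tau_r}(1-\delta)\delta^t\,\mathbf 1_{(\omega_t,m_t,a_t)}\Big].
\end{equation}
Then $Y_0=0$, $Y_j=\gamma^j$ and $1-|Y_r|=\E_j[\delta^{\tau_r}]$. Any type can follow $\sigma_j$ until $\tau_r$ and report honestly afterwards. Since $g\ge0$, this proves (\ref{IC}).

For (\ref{BR}), I use Gossner's (2011) argument. Let $\gamma_t\equiv\gamma(\sigma_j(h^t),\beta_{h^t})$ and $\hat\gamma_t\equiv\gamma(\alpha_{h^t},\beta_{h^t})\in F$. The probability of any history under type $c_j$ is at most $1/\pi_j$ times its unconditional probability. The chain rule for relative entropy therefore gives $\sum_t\E_j[\mathrm{KL}(\gamma_t\|\hat\gamma_t)]\le\log(1/\pi_j)$. By the inequalities of Pinsker and Jensen,
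\begin{equation}\label{ent}
\E_j\Big[\sum_t(1-\delta)\delta^t\|\gamma_t-\hat\gamma_t\|_1\Big]\le\sqrt{2(1-\delta)\log(1/\pi_j)}.
\end{equation}
The event $\{\tau_{r-1}\le t<\tau_r\}$ is determined by $h^t$. Hence
\[
Y_r-Y_{r-1}=\E_j\Big[\sum_{\tau_{r-1}\le t<\tau_r}(1-\delta)\delta^t\gamma_t\Big].
\]
Replacing $\gamma_t$ by $\hat\gamma_t$ yields an element of $F_+$. So (\ref{BR}) holds up to the error in (\ref{ent}).

\subsection{Necessity of Constraint (\ref{CV})}\label{sub42}
For any real $c\ge0$, let $V(c,h)$ be the best continuation payoff at $h$ of a sender with cost $c$ against the receivers' strategy. Let $V(c,h,\omega)$ be the same value once the current state is known. Both are convex and nonincreasing in $c$, being suprema of nonincreasing affine functions. Also $V(c,h)=\sum_\omega\mu(\omega)V(c,h,\omega)$.

Let $S(h,\omega,m)$ be the set of types in $S(h)$ who send $m$ with positive probability at $(h,\omega)$. This is the support at every on-path successor $(h,\omega,m,a)$. For $c\in S(h,\omega,m)$, optimality gives
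\begin{equation}\label{bell}
V(c,h,\omega)=\sum_a\beta_h(a|m)\Big\{(1-\delta)\big(g(\omega,a)-c\,d(\omega,m)\big)+\delta V\big(c,(h,\omega,m,a)\big)\Big\}.
\end{equation}
The next result extends Proposition 1 of Pei (2020).

\begin{Proposition}\label{P1}
At every on-path history $h$, $V(\max S(h),h)\le v^H$.
\end{Proposition}
\begin{proof}
Let $W$ be the supremum of the left side over on-path histories, and fix such a history $h$. For each $\omega$, choose $m_\omega\in\operatorname{supp}\alpha_h(\omega)$ to minimize $\sum_a\beta_h(a|m)g(\omega,a)$. Let $c_\omega\equiv\max S(h,\omega,m_\omega)$. By monotonicity and (\ref{bell}),
\[
V(\max S(h),h,\omega)\le V(c_\omega,h,\omega)\le(1-\delta)\sum_a\beta_h(a|m_\omega)g(\omega,a)+\delta W .
\]
Averaging over $\omega$ and using Assumption \ref{A2} gives $W\le(1-\delta)v^H+\delta W$.
\end{proof}

One cannot get (\ref{CV}) just by following type $c_i$'s value along the play of type $c_j$, since $c_i$ may leave the support before higher types do. I instead interpolate between the types that remain.

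\begin{Proposition}\label{P2}
The measures in (\ref{Ydef}) satisfy (\ref{CV}) up to an error of $(1-\delta)c_1$.
\end{Proposition}
\begin{proof}
The case $r=0$ is Proposition \ref{P1}, and the case $r=j$ is an equality. Let $1\le r<j$ and $i\in\{r,r+1\}$.

For a nonempty $S\subset\mathcal C$ and a function $f$, let $I_Sf$ be the function on $[\min S,\infty)$ that agrees with $f$ on $S$, is affine between adjacent points of $S$, and is constant beyond $\max S$. The operator $I_S$ is linear. If $f$ is convex and nonincreasing, so is $I_Sf$, and therefore
\begin{equation}\label{int}
I_Sf(c)\le I_{S'}f(c)\qquad\text{whenever }\emptyset\ne S'\subset S\text{ and }c\ge\min S'.
\end{equation}

Along type $c_j$'s play every support contains $c_j\le c_i$. So $\Phi_t\equiv[I_{S(h^t)}V(\cdot,h^t)](c_i)$ is well defined and bounded. Write $V(\cdot,h^t)$ as the average of the functions $V(\cdot,h^t,\omega)$. For each $\omega$ and each message $m$ that type $c_j$ uses there, apply (\ref{int}) with $S'=S(h^t,\omega,m)$, and then apply (\ref{bell}) at the points of $S'$. This gives
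\begin{equation}\label{sub}
\Phi_t\le\E_j\Big[(1-\delta)\big(g(\omega_t,a_t)-\min\{c_i,\bar c_{t+1}\}\,d(\omega_t,m_t)\big)+\delta\Phi_{t+1}\,\Big|\,h^t\Big].
\end{equation}
Now $\Phi_0=v_i$. If $t+1<\tau_r$, the minimum in (\ref{sub}) equals $c_i$. If $\tau_r<\infty$, then $\bar c_{\tau_r}\le c_{r+1}\le c_i$, so $\Phi_{\tau_r}=V(\bar c_{\tau_r},h^{\tau_r})\le v^H$ by Proposition \ref{P1}. Iterating (\ref{sub}) up to $\tau_r$ yields
\[
v_i\le u_i(Y_r)+(1-\delta)c_1+\E_j[\delta^{\tau_r}]\,v^H,
\]
where the middle term accounts for period $\tau_r-1$.
\end{proof}

Take any sequence of BNE with $\delta\to1$. Along a subsequence, the outcomes and all the measures (\ref{Ydef}) converge, and the limits satisfy (\ref{BR})--(\ref{CV}). This proves the first statement of Theorem \ref{T1}.

\subsection{Sufficiency: Equilibrium Construction}\label{sub43}
Because $\Gamma$ is compact, the second statement follows from the next proposition.

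\begin{Proposition}\label{P3}
Let $(\gamma^1,\dots,\gamma^n)\in\Gamma$ and $\eta\in(0,1)$. For all $\delta$ close enough to $1$, there is a sequential equilibrium in which each type $c_j$'s outcome is within $3\eta$ of $\gamma^j$ in the norm $\|\cdot\|_1$.
\end{Proposition}

The construction uses three admissible pairs in pure strategies. In the first, the sender is honest, which gives $x^H=(v^H,0)$. The second is obtained from the first by relabeling messages with a permutation of $M$ that has no fixed point. It gives $x^P=(v^H,\ell^P)$ with $\ell^P>0$. In the third, the sender always sends a fixed message $m^0$ and the receiver plays $a^0$, which gives $x^N=(0,\ell^N)$. The triangle $\mathcal T\equiv\operatorname{co}\{x^H,x^P,x^N\}$ has nonempty interior.

For each $j$, join $Y_0,\dots,Y_j$ by line segments. Let $Y^j(s)$ be the point of mass $s\in[0,1]$ on this path. The key fact is that the path can be abandoned at any point, in favor of pure strategies, in a way that gives some type exactly his payoff and gives no type more than his.

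\begin{Lemma}\label{Lcomp}
For every $j$ and $s\in[0,1]$, there are $e^j(s)\in\mathcal T$ and an index $\kappa(j,s)$ such that
\[
u_i(Y^j(s))+(1-s)u_i(e^j(s))\le v_i\quad\text{for all }i,
\]
with equality for $i=\kappa(j,s)$. One can take $\kappa(j,1)=j$.
\end{Lemma}
\begin{proof}
Consider the continuous function $e\mapsto\max_i\{u_i(Y^j(s))+(1-s)u_i(e)-v_i\}$. It is at most $0$ at $x^N$, by (\ref{IC}) and $u(x^N)\le0$. The point $Y^j(s)$ lies between $Y_{i-1}$ and $Y_i$ for some $i$, so by (\ref{CV}) the function is at least $0$ at $x^H$. Hence it vanishes somewhere between $x^N$ and $x^H$. At $s=1$ the maximum is attained by $i=j$.
\end{proof}

In equilibrium, the sender announces a label $j$, and play follows $Y^j(\cdot)$ in short blocks. He draws his messages for each block in advance. If the draws for the block ending at $s$ are atypical, he says so, and play switches to a point near $e^j(s)$. Such draws are used only by the type with index $\kappa(j,s)$. A weight $\eta$ is reserved for an interior point of $\mathcal T$, which absorbs all statistical errors exactly. Appendix \ref{secA} gives the proof.

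\section{Proof of Theorem 2}\label{sec5}
\begin{Lemma}\label{Lhex}
In the binary game, $x(F)=\{(q,\ell):|q-p|\le\min\{p,\ell,1-\ell\}\}$.
\end{Lemma}
\begin{proof}
Let $\ell_\omega$ be the probability that the state is $\omega$ and the sender lies, so that $\ell=\ell_h+\ell_l$. The receiver's ex ante gain from playing $H$ after message $h$ is $p-\ell$. After message $l$ it is $\ell-(1-p)$.

Playing $H$ only after $h$ is thus a best reply if and only if $\ell\le p$. Then $q=p-\ell_h+\ell_l$, which gives the triangle with vertices $(p,0)$, $(2p,p)$ and $(0,p)$. Playing $H$ only after $l$ gives the image of this triangle under $\ell\mapsto1-\ell$. Always playing $L$ gives $q=0$ and $p\le\ell\le1-p$. Always playing $H$ is never a best reply. The convex hull of these sets is the stated hexagon.
\end{proof}

Since $\Gamma$ is a polytope, each type's limit payoffs form a closed interval. It remains to find its endpoints.

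\paragraph{Lowest Payoffs:} For a sustainable profile, let $(q,\ell)=x(\gamma^1)$. Then $q-c_1\ell\ge0$ by (\ref{IC}), and $q+\ell\ge p$ by Lemma \ref{Lhex}. Using (\ref{IC}) again,
\[
(1+c_1)v_j\ge(1+c_1)(q-c_j\ell)=(1+c_j)(q-c_1\ell)+(c_1-c_j)(q+\ell)\ge p(c_1-c_j).
\]
By Corollary \ref{C1}, pooling on $(q,\ell)=(pc_1,p)/(1+c_1)$ is sustainable. It attains this bound.

\paragraph{Highest Payoffs, Upper Bound:} Since $q-\ell\le p$ on $F$, an ethical type gets at most $p$. Pooling on honesty attains this.

Now let $c^-=c_k$ and $j\ge k$, and put $G\equiv\lambda(c^--c_j)\ge0$. Split $\gamma^j$ into $Y\equiv Y_{k-1}$ and $Y'\equiv\gamma^j-Y$, both of which lie in $F_+$. Write $s=|Y|$, $z=q(Y)-ps$ and $\ell=\ell(Y)$, and define $s'=1-s$, $z'$ and $\ell'$ in the same way from $Y'$. By Lemma \ref{Lhex},
\[
z\le\min\{ps,\ell\},\qquad z'\le\min\{ps',s'-\ell'\}.
\]
Constraints (\ref{IC}) and (\ref{CV}) give $u_k(\gamma^j)\le v_k\le u_k(Y)+s'p$, that is, $z'\le c^-\ell'$. I claim that $z'-c_j\ell'\le s'G$. This is clear if $z'\le0$. Otherwise $c^->0$ and $\ell'\ge z'/c^-$. The two bounds on $z'$ then give $z'/c^-\le\lambda s'$, and so $z'-c_j\ell'\le(c^--c_j)z'/c^-\le s'G$. Therefore, with $z_+\equiv\max\{z,0\}$,
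\begin{equation}\label{ub}
v_j-p\le z-c_j\ell+(1-s)G\le(1-c_j)z_++(1-z_+/p)\,G.
\end{equation}

If $k=1$, then $Y=0$ and $z_+=0=\phi p$. If $k>1$, then $c_{k-1}=c^+$. The lower bound on $v_{k-1}$, together with (\ref{CV}) for $i=r=k-1$, gives
\[
-\frac{p(1+c^+)}{1+c_1}\le v_{k-1}-p\le z-c^+\ell\le-(c^+-1)z .
\]
Since also $z\le p$, we get $z_+\le\phi p$. By (\ref{Gbound}), the right side of (\ref{ub}) is nondecreasing in $z_+$. Hence $v_j\le\overline v_j$.

\paragraph{Highest Payoffs, Attainment:} Use Lemma \ref{Lhex} to choose $\gamma^B,\gamma^-,\gamma^+\in F$ with
\[
x(\gamma^B)=(2p,p),\qquad x(\gamma^-)=(p+c^-\lambda,\lambda),\qquad x(\gamma^+)=(p-b,b),
\]
where $b\equiv\phi p(c^+-1)/(c^++1)\le p/(1+c_1)$. The last point is needed only if an ethical type exists. Give each non-ethical type $\gamma\equiv\phi\gamma^B+(1-\phi)\gamma^-$, so that $v_i=\overline v_i\ge p$. Give each ethical type $\gamma^+$, so that $v_i=p-b(1+c_i)\in[0,p]$. Then
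\begin{equation}\label{key}
v_i\ge p+\phi p(1-c_i)\quad\text{for all }i,\text{ with equality if }c_i\in\{c^-,c^+\}.
\end{equation}
For non-ethical types this is immediate. For ethical types it follows from equality at $c^+$ and $b\le\phi p$.

For an ethical $c_j$, take $Y_r=\gamma^+$ for all $r\ge1$. Constraint (\ref{IC}) holds because $u_i(\gamma^+)$ equals $v_i$ for ethical types and is at most $p$ for the others. Constraint (\ref{CV}) reads $v_1\le p$ for $r=0$ and is an equality otherwise.

For a non-ethical $c_j$, take $Y_r=0$ for $r<k-1$, $Y_{k-1}=\phi\gamma^B$, and $Y_r=\gamma$ for $r\ge k$. If $k=1$ then $\phi=0$, so $Y_0=0$ as required. We have $u_i(\phi\gamma^B)=\phi p+\phi p(1-c_i)\le v_i$ by (\ref{key}). Also $u_i(\gamma)$ equals $v_i$ for non-ethical types and is at most $p+\phi p(1-c_i)\le v_i$ for ethical ones. This gives (\ref{IC}). For $r<k-1$, constraint (\ref{CV}) says that an ethical type gets at most $p$. For $r=k-1$, it is the equality case of (\ref{key}). For $r\ge k$, it is an equality because $u_i(\gamma)=v_i$. The profile is therefore sustainable. \qed

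\section{Conclusion}
The limit outcomes of repeated communication with a privately known lying cost are described by finitely many linear inequalities. In the binary game, this determines all limit outcomes and each type's range of payoffs for every finite set of costs. In larger games, the characterization relies on Assumptions \ref{A1} and \ref{A2}. The construction does not use Assumption \ref{A2}, so $\Gamma$ remains attainable without it. I do not have a matching upper bound in that case.

\appendix
\section{Proof of Proposition \ref{P3}}\label{secA}
I use the maximum norm on $\mathbb R^2$, and vector inequalities are coordinatewise. In every admissible pair below, $\beta$ is pure and prescribes $a^0$ after messages that $\alpha$ never sends.

\subsection{Preliminaries \& Constants}
The first lemma is a version of a result of Fudenberg and Maskin (1991).

\begin{Lemma}\label{Lseq}
Let $\delta\ge2/3$. For every $e\in\mathcal T$, there is a sequence in $\{x^H,x^P,x^N\}$ whose discounted average is $e$, and whose discounted average from any date onward is within $12(1-\delta)$ of $e$.
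\end{Lemma}
\begin{proof}
Let $\rho^0$ be the barycentric coordinates of $e$. Given $\rho^t$, choose a vertex $i$ that maximizes $\rho^t_i-\rho^0_i$ among those with $\rho_i^t\ge1-\delta$. Set $\rho^{t+1}=(\rho^t-(1-\delta)\mathbf 1_i)/\delta$. Each $\rho^t$ is a probability vector, and it represents the discounted average of the chosen vertices from $t$ onward.

The differences $\rho^t_i-\rho_i^0$ sum to zero. At most two vertices are ineligible, each with a difference below $1-\delta$. So the chosen vertex has a difference of at least $-2(1-\delta)$. Its coordinate falls by at most $1-\delta$, and the other coordinates do not fall. By induction, all differences stay at or above $-3(1-\delta)$. Hence $\|\rho^t-\rho^0\|_1\le12(1-\delta)$.
\end{proof}

\begin{Lemma}\label{Lpun}
Let $0<\epsilon<v^H/3$. For $\delta$ close to $1$, there are pure strategies for type $c_n$ and the receivers that prescribe an admissible pair at every history, are optimal for type $c_n$ at every history, and leave no type able to earn more than $\epsilon$ from the start.
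\end{Lemma}
\begin{proof}
Start with a promise $y=\epsilon$. While $y<2\epsilon$, the sender sends $m^0$, the receiver plays $a^0$, and $y$ is updated to $(y+(1-\delta)c_nd(\omega,m^0))/\delta$. Within a bounded number of periods, $y$ enters $[2\epsilon,3\epsilon]$. Then choose $e$ between $x^N$ and $x^H$ with $u_n(e)=y$, and play the sequence of pairs from Lemma \ref{Lseq}. Along it, type $c_n$'s continuation payoff is at least $3\epsilon/2$. Any deviation by the sender restarts the scheme. Deviations by receivers are ignored.

In the first part, conforming gives type $c_n$ the payoff $y\ge\epsilon$ in each state, and a one-shot deviation gives at most $\delta\epsilon$. In the second part, conforming gives at least $-(1-\delta)c_n+3\delta\epsilon/2$, and a one-shot deviation gives at most $1-\delta+\delta\epsilon$. So conforming is optimal and is worth $\epsilon$ at the start. Types with higher costs cannot earn more.
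\end{proof}

Fix $e^0$ in the interior of $\mathcal T$, close enough to $x^H$ that $u_1(e^0)>0$. Let
\[
v^\eta\equiv(1-\eta)v+\eta u(e^0),\qquad \theta\equiv\eta u_1(e^0)\in(0,v^H).
\]
Note that $\eta u_i(e^0)\ge\theta$ for all $i$. Fix an integer $K$ so large that
\begin{equation}\label{Kbig}
4(1+c_1)/K\le\theta/4,\quad\text{and the ball of radius }5/(\eta K)\text{ around }e^0\text{ lies in }\mathcal T .
\end{equation}
From now on $\eta$ and $K$ are fixed and $\delta$ is close to $1$. Terms written $o(1)$ vanish as $\delta\to1$, uniformly over histories.

\subsection{Equilibrium Strategies}
\paragraph{Calendar:} Let $t_0\equiv n$, and let $t_k\equiv\min\{t:1-\delta^t\ge(1-\eta)k/K\}$ for $1\le k\le K$. The periods before $t_0$ form the \textit{announcement}. \textit{Block} $k$ consists of periods $t_{k-1},\dots,t_k-1$. Its last period is a \textit{checkpoint}, and the others are \textit{regular}.

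Fix finitely many admissible pairs $(\alpha^\nu,\beta^\nu)$ whose distributions include all vertices of $F$. By (\ref{BR}), $K\{Y^j(\frac kK)-Y^j(\frac{k-1}K)\}\in F$. Each period has weight at most $1-\delta$. So, by cutting each block into consecutive runs, we can attach an index $\nu(j,t)$ to each regular period such that
\begin{equation}\label{sched}
\sum_{t\text{ regular in block }k}(1-\delta)\delta^t\,\gamma(\alpha^{\nu(j,t)},\beta^{\nu(j,t)})=(1-\eta)\Big\{Y^j(\tfrac kK)-Y^j(\tfrac{k-1}K)\Big\}+o(1).
\end{equation}

\paragraph{Scripts:} A \textit{script} consists of a label $j\in\{1,\dots,n\}$ and, for each triple $(k,\nu,\omega)$, a list of $t_K$ messages. Let $\mathbb P$ be the distribution under which the label and all entries are independent, label $j$ has probability $w_j>0$, and the entries of list $(k,\nu,\omega)$ have law $\alpha^\nu(\omega)$. The weights $w_j$ are chosen below. I consider only scripts in the support of $\mathbb P$.

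Block $k$ is \textit{balanced} if, for all $\nu,\omega,m$ and all $N\le t_K$, the number of occurrences of $m$ among the first $N$ entries of list $(k,\nu,\omega)$ is within $(1-\delta)^{-2/3}$ of $N\alpha^\nu(m|\omega)$. We have $t_K=O(1/(1-\delta))$. By Kolmogorov's maximal inequality, the probability that some block is unbalanced is $O(t_K(1-\delta)^{4/3})=o(1)$.

The \textit{stopping index} of a script is its first unbalanced block, or $K$ if there is none. It depends on the lists alone, and not on the label or the realized states. A script with label $j$ is played as follows.
\begin{enumerate}
\item Fix $m^1\ne m^0$. During the announcement, the sender sends $m^1$ in period $j-1$ and $m^0$ otherwise. The receivers play $a^0$.
\item In a regular period $t$ of block $k$, he sends the first unused entry of list $(k,\nu(j,t),\omega_t)$. The receiver uses $\beta^{\nu(j,t)}$.
\item At checkpoint $k$, he \textit{stops} by sending $m^1$ if $k$ is the stopping index, and sends $m^0$ otherwise. The receiver plays $a^0$.
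\item After a stop, play follows the settlement defined below.
\end{enumerate}
A history is \textit{on path} if its sequence of states and messages is generated by some script. Past actions of the receivers are always ignored. From the period after the history first leaves the path, the receivers and type $c_n$ follow Lemma \ref{Lpun} with $\epsilon=\theta/4$.

\paragraph{The Account:} At an on-path history $h^t$, let $x_t\equiv(g(\omega_t,a_t),d(\omega_t,m_t))$, where $a_t$ is the prescribed response to $m_t$. In a regular or settlement period, let $\bar x_t(\omega)$ be the mean of $(g,d)$ in state $\omega$ under that period's admissible pair, and put
\[
\xi_t\equiv\bar x_t(\omega_t)-\sum_\omega\mu(\omega)\bar x_t(\omega).
\]
In other periods put $\xi_t\equiv0$. The function $\bar x_t(\cdot)$ is determined by $h^t$. Hence $\E[\xi_t|h^t]=0$ under \textit{every} strategy of the sender. The \textit{account} is
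\[
L_t\equiv\sum_{s<t}(1-\delta)\delta^s(x_s-\xi_s).
\]

\begin{Lemma}\label{Lacc}
Suppose that $h^t$ is on path with label $j$, that $t_{k-1}\le t\le t_k$, and that the sender did not stop at any of the first $k-1$ checkpoints. Then $\|L_t-(1-\eta)x(Y^j(k/K))\|\le4/K$.
\end{Lemma}
\begin{proof}
The history is generated by a script whose first $k-1$ blocks are balanced. Take one list from these blocks, and consider the periods in which it is read. The partial sums of $x_s-\bar x_s(\omega_s)$ over these periods have norm at most $|M|(1-\delta)^{-2/3}$. The weights $(1-\delta)\delta^s$ are decreasing, so summation by parts bounds the discounted sum by $|M|(1-\delta)^{1/3}$. The number of lists is fixed, and
\[
x_s-\xi_s=\big(x_s-\bar x_s(\omega_s)\big)+\sum_\omega\mu(\omega)\bar x_s(\omega).
\]
The announcement and the checkpoints have total weight $o(1)$. So (\ref{sched}) gives $L_{t_{k-1}}=(1-\eta)x(Y^j(\frac{k-1}K))+o(1)$. Block $k$ changes the account by at most $2/K+o(1)$. The point $x(Y^j(\cdot))$ moves by at most $1/K$ between $\frac{k-1}K$ and $\frac kK$.
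\end{proof}

\paragraph{Settlement:} Suppose that the label is $j$ and the sender stops at checkpoint $k$. With $s=k/K$, define
\[
z(j,k)\equiv(1-\eta)\big\{x(Y^j(s))+(1-s)e^j(s)\big\}+\eta e^0,\qquad e\equiv\delta^{-t_k}\big(z(j,k)-L_{t_k}\big).
\]
By Lemma \ref{Lcomp},
\begin{equation}\label{target}
u(z(j,k))\le v^\eta,\quad\text{with equality in coordinate }\kappa(j,k/K).
\end{equation}
Write $\delta^{t_k}=(1-\eta)(1-s)+\eta'$, where $\eta'=\eta+o(1)$. By Lemma \ref{Lacc},
\[
\delta^{t_k}e=(1-\eta)(1-s)e^j(s)+\eta'e'\quad\text{for some }e'\text{ with }\|e'-e^0\|\le4/(\eta K)+o(1).
\]
So $e'\in\mathcal T$ by (\ref{Kbig}), and hence $e\in\mathcal T$. From period $t_k$ on, the players follow the sequence of pure pairs that Lemma \ref{Lseq} provides for $e$. In these periods, $x_t-\xi_t$ equals the scheduled vertex of $\mathcal T$. Thus
\begin{equation}\label{exact}
L_\infty=z(j,k)\quad\text{for every sequence of states.}
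\end{equation}

\paragraph{Allocating Scripts to Types:} Allocate a script with label $j$ and stopping index $k$ to the type with index $\kappa(j,k/K)$. Let $D_{ij}$ be the probability that a script with label $j$ is allocated to type $c_i$. The matrix $D$ does not depend on $w$, and its columns sum to one. It converges to the identity, since $\kappa(j,1)=j$. Set
\[
w\equiv D^{-1}\pi .
\]
The entries of $w$ sum to one and converge to those of $\pi$, so they are positive.

Type $c_i$ privately draws a script from $\mathbb P$ conditioned on the set allocated to him, and follows it. This set has probability $(Dw)_i=\pi_i$, so the unconditional law of the script is exactly $\mathbb P$. Pass to the equivalent behavior strategies. At all information sets where a type's behavior is still undefined, let him choose an optimal message against the receivers' strategy, independently of the receivers' past actions.

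\subsection{Incentive Constraints \& Beliefs}
\paragraph{Promised Payoffs:} Let $R_t\equiv\delta^{-t}(v^\eta-u(L_t))\in\mathbb R^n$. I claim that
\begin{equation}\label{prom}
R_{t,i}\ge\theta/2\quad\text{for every }i\text{ and every on-path history }h^t.
\end{equation}
During the announcement this holds because $v^\eta_i\ge\theta$ and $L_t=o(1)$. Under the hypotheses of Lemma \ref{Lacc}, (\ref{IC}) and (\ref{Kbig}) give
\[
v_i^\eta-u_i(L_t)\ge(1-\eta)\big\{v_i-u_i(Y^j(k/K))\big\}+\theta-4(1+c_1)/K\ge3\theta/4,
\]
so $R_{t,i}\ge3\theta/4$. In a settlement that starts at $t_k$, let $e_t$ be the discounted average of the sequence from $t$ onward. Then $R_t=\delta^{-t}\{v^\eta-u(z(j,k))\}+u(e_t)$. The first term is nondecreasing in $t$ by (\ref{target}). The second stays within $o(1)$ of its initial value by Lemma \ref{Lseq}. So $R_{t,i}\ge R_{t_k,i}-o(1)$, which proves (\ref{prom}).

\paragraph{Sender's Incentives:} Take any strategy of type $c_i$. Let $\tau\le\infty$ be the period in which his message first takes the history off path. The event $\{t\le\tau\}$ is determined by $h^t$, so subtracting $\xi_t$ in periods $t\le\tau$ does not change his expected payoff.

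If $\tau=\infty$, the payoff so adjusted is $u_i(L_\infty)\le v_i^\eta$, by (\ref{target}) and (\ref{exact}). If $\tau<\infty$, its expectation conditional on $h^{\tau+1}$ is at most
\[
u_i(L_\tau)+\delta^\tau\big\{(1-\delta)(2+c_1)+\theta/4\big\}\le u_i(L_\tau)+\delta^\tau R_{\tau,i}=v_i^\eta .
\]
Every script allocated to type $c_i$ earns exactly $v_i^\eta$, again by (\ref{target}) and (\ref{exact}). So his strategy is optimal at every information set that it reaches. His messages at the other information sets are optimal by construction. By the one-shot deviation principle, he is sequentially rational.

For the beliefs I need one more fact: \textit{type $c_n$ never leaves the path, even at an on-path history where he has probability zero.} Fix an on-path $h^t$ and a state. Take a type $c_i$ in the support and a message that he sends there. By (\ref{target}) and (\ref{exact}), his continuation payoff after that message is $R_{t+1,i}\ge\theta/2$. Type $c_n$ has the lowest cost, so by imitating him he earns at least $-(1-\delta)c_1+\delta\theta/2$. Leaving the path earns at most $1-\delta+\delta\theta/4$, which is strictly less.

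\paragraph{Beliefs and Receivers' Incentives:} At every information set, let type $c_n$ tremble to a uniformly drawn message with probability $1/N$, and let each other type do so with probability $2^{-N}$. Let the receivers tremble uniformly with probability $1/N$. Take the limits of the beliefs as $N\to\infty$. There are three kinds of information sets.

First, suppose the history is on path and the current message has positive probability. Bayes' rule applies. During the announcement and at checkpoints, the message is independent of the current state, so $a^0$ is optimal. In a regular period, the history depends only on past states, the label, the lists of earlier blocks, and the entries already read. Under $\mathbb P$, the next entry of each current list is independent of all these. So the receiver faces exactly $\alpha^{\nu(j,t)}$, and $\beta^{\nu(j,t)}$ is a best reply. In a settlement, the prescribed pair is admissible.

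Second, suppose the history is on path but no script sends the current message there in any state. Every type needs a tremble to reach this information set. Its probability is at least an inverse polynomial in $N$ under type $c_n$, and is exponentially small under the other types. So the limit belief is concentrated on $c_n$. By the fact above, he sends this message only by trembling, with the same probability in each state. The belief about the state is therefore $\mu$, and the prescribed action $a^0$ is optimal.

Third, suppose the history is off path. The belief is concentrated on $c_n$ for the same reason. The prescribed pair is admissible by Lemma \ref{Lpun}. An unexpected message again leads to belief $\mu$ and action $a^0$.

The profile is therefore a sequential equilibrium.

\paragraph{Outcomes:} The scripts with label $j$ and stopping index $K$ are all allocated to type $c_j$, and their probability converges to $\pi_j$. Hence the law of type $c_j$'s script is within $o(1)$, in total variation, of $\mathbb P$ conditioned on label $j$. Under that conditional law, the entries are independent and an early stop has probability $o(1)$. Summing (\ref{sched}) over $k$ shows that the periods before $t_K$ contribute $(1-\eta)\gamma^j+o(1)$ to his outcome. The remaining periods have weight $\eta+o(1)$. So his outcome is within $2\eta+o(1)$ of $\gamma^j$. \qed

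\end{document}
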